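\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bbr{\mathbb{R}}
\def\bbc{\mathbb{C}}
\def\bs{\backslash}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\title[The Nielsen zeta functions on locally homogeneous manifolds]
{The Nielsen zeta functions of maps on aspherical locally homogeneous and negatively curved manifolds}
\author{Claude}
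\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a power of the Nielsen zeta function is rational for every continuous map on a closed aspherical locally homogeneous manifold, provided the isometry Lie algebra of its universal cover is the direct sum of an amenable and a semisimple ideal. Besides infra-solvmanifolds, this covers all closed locally symmetric spaces of nonpositive curvature and all closed aspherical geometric manifolds of dimension at most four. The same conclusion holds on compact aspherical polyhedra with hyperbolic fundamental group, and on spaces finitely covered by products of all these. We also show that every dimension at least five contains a closed aspherical locally homogeneous manifold with a map whose Nielsen zeta function has a natural boundary. The main tools are a symbolic model for the fixed point classes of an arbitrary endomorphism of a hyperbolic group and an averaging formula along polycyclic fibres.
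\end{abstract}
\maketitle

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Throughout, $f$ is a continuous self-map of a compact connected polyhedron $X$. Each lift of $f$ to the universal cover determines a \emph{fixed point class}, the projection of its fixed point set. Such a class has an integer index, and the \emph{Nielsen number} $N(f)$ counts the classes of nonzero index, which are called \emph{essential} \cite{J}. The Nielsen numbers of the iterates are collected in the \emph{Nielsen zeta function}
$$
N_f(z)=\exp\left(\sum_{n=1}^\infty\frac{N(f^n)}{n}z^n\right).
$$
Fel'shtyn's problem asks on which spaces, and for which maps, this function is rational or at least algebraic \cite{Fe,FL}.

Dekimpe and Dugardein \cite{DD} proved rationality for all maps on infra-nilmanifolds. Fel'shtyn and Lee \cite{FL} obtained rationality and a functional equation on infra-solvmanifolds of type (R). After work of Dekimpe and Van den Bussche \cite{DV}, Tertooy \cite{T} recently proved rationality on all infra-solvmanifolds. These are the closed aspherical locally homogeneous manifolds with virtually solvable fundamental group. Outside this class one has to allow radicals. It is known that a power of $N_f(z)$ is rational for periodic maps, for surface homeomorphisms and for certain homeomorphisms of $3$-manifolds \cite{Fe,Fe3}.

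In this paper we drop solvability and still put no condition on the map. We call a torsion-free group \emph{of split type} if it is virtually a commuting product of a virtually polycyclic group and of central extensions of hyperbolic groups and of cocompact lattices of higher rank (Definition~\ref{split}). Our main result, Theorem~\ref{main}, states that \emph{if $X$ is aspherical and $\pi_1(X)$ is of split type, then for every map $f$}
$$
N_f(z)=\prod_{j=1}^k(1-\lambda_jz)^{-c_j},\qquad c_j\in\bbq,
$$
\emph{where the $\lambda_j$ are algebraic integers.} This applies to
\begin{enumerate}
\item closed aspherical locally homogeneous manifolds for which the isometry Lie algebra of the universal cover is a direct sum of an amenable and a semisimple ideal; these include the locally symmetric spaces of nonpositive curvature and all examples of dimension at most $4$;
\item infra-solvmanifolds;
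\item compact aspherical polyhedra with hyperbolic fundamental group, such as closed negatively curved manifolds of any dimension;
\item spaces finitely covered by a product of the above.
\end{enumerate}
We prove along the way that the indices of the fixed point classes of all iterates of $f$ are bounded. For bounds of this kind on certain products see \cite{WZZ}; the bound must depend on $f$ by \cite{ZZ}.

On infra-solvmanifolds the proof recovers rationality, and it extends the functional equation of \cite{FL} to all orientable ones. Neither of these two properties holds for split type in general (Example~\ref{root}). One would also like to omit the condition on the Lie algebra in (1). We show that this is impossible: in each dimension at least $5$, a Nielsen zeta function on a closed aspherical locally homogeneous manifold can have a natural boundary (Theorem~\ref{boundary}).

The paper is arranged as follows. Section~\ref{S1} expresses indices in terms of the mapping torus group and defines symbolic models. In Section~\ref{S2} we replace an arbitrary endomorphism of a hyperbolic group by an injective endomorphism of another hyperbolic group. In Section~\ref{S3} we construct a model for the latter, adapting the train track method of Bestvina and Handel \cite{BH}. Section~\ref{S4} contains the averaging formula. It uses the sign character of \cite{DD} and, as in \cite{T}, a sum over conjugacy classes of torsion elements. Sections~\ref{S5} and~\ref{S6} treat high iterates for groups of split type. The main theorem is deduced in Section~\ref{S7} by means of congruences, and the counterexample is in Section~\ref{S8}.

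\section{Mapping tori, indices and models}\label{S1}

A \emph{graded group} is a group $G$ with a nonzero homomorphism $\deg:G\to\bbz$. We write $G^\circ$ for its kernel and call $g$ \emph{positive} if $\deg g>0$. A \emph{class} is an orbit of $G^\circ$ acting by conjugation. Conjugation by $g$ is denoted by $\tau_g$. We note that
\begin{equation}\label{central}
\parbox{0.82\textwidth}{if a positive element centralizes a subgroup of finite index, then $G$ has a central positive element.}
\end{equation}
Indeed, a power of the element is central in a normal subgroup of finite index, and we can multiply its conjugates. An \emph{exponential sum} is a sequence $\sum_{j=1}^kc_j\lambda_j^n$ with $c_j,\lambda_j\in\bbc$.

Let $\Pi$ be a group of type F, that is, with a finite classifying space, and let $\theta$ be an endomorphism of $\Pi$. Choose a $\theta$-equivariant cellular self-map $F$ of a contractible free cocompact $\Pi$-complex. We denote by $\ind\theta$ the index of the fixed point class determined by the lift $F$. It does not depend on the choices. The Reidemeister trace formula \cite{Hu} reads
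\begin{equation}\label{trace}
\ind\theta=\sum_e(-1)^{\dim e}[Fe:e],
\end{equation}
where $e$ runs over the cells modulo $\fix\theta$ and $[Fe:e]$ is the coefficient of $e$ in the chain $Fe$. We recall the standard properties of the index \cite{J}; for (I3) in this generality see \cite{PoS}.
\begin{enumerate}
\item[(I1)] $\ind(\alpha\beta)=\ind(\beta\alpha)$ for $\alpha:\Pi\to\Pi'$ and $\beta:\Pi'\to\Pi$.
\item[(I2)] If $\Pi'$ is an invariant normal subgroup of finite index, then $\ind(\theta|\Pi')=[\fix\theta:\Pi'\cap\fix\theta]\ind\theta$.
\item[(I3)] Let $K$ be an invariant normal subgroup with $K$ and $\Pi/K$ of type F, and let bars denote passage to $\Pi/K$. Then
$\ind\theta=[\fix\bar\theta:\overline{\fix\theta}]\,\ind\bar\theta\,\ind(\theta|K)$.
The right side is read as $0$ if $\ind(\theta|K)=0$, and is finite otherwise.
\item[(I4)] The index is multiplicative on direct products. If $\theta$ maps each factor of $\Pi_1\times\dots\times\Pi_r$ to the next one cyclically, then $\ind\theta=\ind(\theta^r|\Pi_1)$. On $\bbz^k$ we have $\ind\theta=\sgn\det(I-\theta)$.
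\end{enumerate}

A \emph{system} $(\Lambda,\Pi,\psi)$ consists of a group $\Lambda$, a normal subgroup $\Pi$ of finite index and of type F, and an endomorphism $\psi$ with $\psi(\Pi)\subset\Pi$. A subscript $\infty$ denotes the direct limit under $\psi$. The \emph{group of the system} is
$$
G=\langle\Lambda,t\mid t\gamma t^{-1}=\psi(\gamma)\rangle=\Lambda_\infty\rtimes\langle t\rangle .
$$
It is graded with $G^\circ=\Lambda_\infty$ and $\deg t>0$. Values $\deg t>1$ occur only for auxiliary systems. Every positive element is conjugate by a power of $t$ into $S=\bigcup_{n>0}\Lambda t^n$. For $g=\gamma t^n\in S$ put $\ind g=\ind(\tau_\gamma\psi^n|\Pi)$. By (I1), this defines a conjugation invariant function on the positive elements. The fixed subgroup of $\tau_\gamma\psi^n|\Pi$ maps isomorphically onto the centralizer $C(g)$ of $g$ in $\Pi_\infty$. We call $g$ \emph{essential} if $\ind g\ne0$. If $X$ is aspherical and $f$ induces $\phi$ on $\Gamma=\pi_1(X)$, then $N(f^n)$ is the number of essential classes of degree $n$ for the system $(\Gamma,\Gamma,\phi)$ with $\deg t=1$.

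Two systems are \emph{equivalent} if they have the same $G$, $t$ and $\Pi_\infty$. Their groups $\Lambda,\Lambda'$ are finitely presented. Hence there are homomorphisms of systems $\alpha,\beta$ in both directions, inducing conjugations by powers of $t$, with $\beta\alpha=\psi^\ell$ and $\alpha\beta=\psi'^\ell$ for some $\ell$. By (I1), equivalent systems have the same indices in all large degrees. By (I2), passing to a smaller $\Pi$ does not change which elements are essential and does not decrease $|\ind g|$.

A \emph{coding} for a graded group $G$ is a directed graph $\Sigma$ with a $G$-action and an integer height function on the vertices, subject to the following conditions. There are finitely many orbits of vertices and of arrows, and vertex stabilizers are finite. Each arrow raises the height by $1$, and each $g$ raises it by $\deg g$. An \emph{axis} is a bi-infinite directed path preserved by a positive element, and $Y(\Sigma)$ is the $G$-set of axes.

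Codings can be induced from subgroups, and a finite disjoint union of codings is a coding. If $H\le G$ is virtually cyclic and contains a positive element, then $G/H$ is of the form $Y(\Sigma)$, with $\Sigma$ induced from a line.

\begin{Def}
Let $G$ be the group of a system. Let $Y$ be a $G$-set whose stabilizers $G_y$ are virtually cyclic and contain positive elements. Two points lie in the same \emph{block} if some positive element fixes both; this is an equivalence relation. A point forming a block by itself is \emph{solitary}. We call $Y$ a \emph{model} if the following hold.
\begin{enumerate}
\item[(M1)] There are $G$-invariant weights $w(y,g)=\pm\epsilon_y(g)$, where $\epsilon_y:G_y\to\{\pm1\}$ is a homomorphism and the sign depends only on $y$, such that for all $g$ of large degree
$$\ind g=\sum_{y\in Y^g/C(g)}w(y,g).$$
\item[(M2)] For some coding $\Sigma$, the $G$-sets $Y$ and $Y(\Sigma)$ are isomorphic after finitely many orbits are removed from each.
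\item[(M3)] The non-solitary points form finitely many orbits.
\end{enumerate}
\end{Def}

If a positive $g$ fixes a solitary point $y$, then $C(g)$ fixes $y$. So $C(g)$ is finite and torsion-free, hence trivial.

\section{Endomorphisms of hyperbolic groups}\label{S2}

We use the following results on a torsion-free hyperbolic group $\Pi$.
\begin{enumerate}
\item[(H1)] The subgroups isomorphic to a given finitely generated one-ended group form finitely many conjugacy classes (\cite[Theorem~7.1]{RS}, see also \cite[Section~1]{S2}).
\item[(H2)] For any endomorphism $\psi$, the kernels of the $\psi^k$ stabilize. This follows from the equational Noetherian property \cite[Section~1]{S2}.
\item[(H3)] An injective endomorphism is surjective if $\Pi$ is one-ended \cite{S1}. It is also surjective if it fixes pointwise a nonabelian subgroup that lies in no proper free factor \cite{PS}.
\item[(H4)] Ascending chains of fixed subgroups of automorphisms stabilize \cite{GL}.
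\item[(H5)] If $\Pi$ is one-ended and not a closed surface group, it acts cocompactly on a tree with infinite cyclic edge stabilizers, and the action extends to $\mathrm{Aut}(\Pi)$. The vertex stabilizers are hyperbolic. Every automorphism has a power that restricts to a conjugation on each non-free vertex stabilizer \cite{S1,Bo,Le}.
\end{enumerate}

The next lemma concerns homological dimension. It is close to the Novikov ring argument of \cite{Fi}, and its use below is inspired by the treatment of homotopy idempotents in \cite{HH}.

\begin{Lemma}\label{hd}
If $G$ is the group of a system $(\Pi,\Pi,\theta)$, then $\hd G>\hd\Pi_\infty$.
\end{Lemma}

\begin{proof}
Homology commutes with direct limits, so $n=\hd\Pi_\infty$ is finite. Choose a module $M$ with $H_n(\Pi_\infty;M)\ne0$. Let $B=\bigoplus_{k\in\bbz}t^kM$ be the induced $G$-module, and let $\hat B=\bigcup_a\prod_{k\ge a}t^kM$. Since $\Pi$ is of type F,
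$$H_i(\Pi;\hat B)=\bigcup_a\prod_{k\ge a}H_i(\Pi;t^kM).$$
The operator $t_*$ induced by $\theta$ and $t$ raises $k$ by one, so $1-t_*$ is invertible on this group. It remains invertible on the direct limit under $t_*$, which is $H_i(\Pi_\infty;\hat B)$. The Wang sequence gives $H_*(G;\hat B)=0$. Hence
$H_{n+1}(G;\hat B/B)\cong H_n(G;B)\cong H_n(\Pi_\infty;M)\neq0$.
\end{proof}

\begin{Lemma}\label{retract}
Let $W$ be a finitely generated one-ended subgroup of a torsion-free hyperbolic group $\Pi$, and let $x:\Pi\to W$ be a homomorphism that is injective on $W$. Then $x(W)=W$, and $W$ is hyperbolic.
\end{Lemma}

\begin{proof}
By (H1), $x^{a+k}(W)$ and $x^a(W)$ are conjugate in $\Pi$ for some $a,k>0$. Applying $x$ once more, we may assume they are conjugate in $W$. Then, on $W$ and up to inner automorphisms of $W$, we have $x^{a+k}=x^a\alpha$ with $\alpha\in\mathrm{Aut}(W)$. In the same sense $x^{2b}=x^b\alpha^j$ for $b=jk\ge a$. After renaming, we may assume that $x^2=\tau_wx\alpha$ on $W$, with $w\in W$.

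Put $\beta=x\alpha^{-1}:W\to W$, so that $x\beta=\tau_wx$. Let $G=\langle W,t\mid tut^{-1}=\beta(u)\rangle$. This is also the group of the system $(\Pi,\Pi,\alpha^{-1}x)$. The assignments $u\mapsto x(u)$ and $t\mapsto w$ define a homomorphism $G\to W\subset G^\circ$. It is injective on $G^\circ=\bigcup_k t^{-k}Wt^k$, but by Lemma~\ref{hd} it is not injective on $G$.

Its kernel therefore centralizes $G^\circ$ and contains an element $ut^k$ with $u\in W$ and $k>0$. Thus $\beta^k$ is inner, and $x(W)=W$. Finally, $(x|W)^{-1}x$ retracts $\Pi$ onto $W$, so $W$ is hyperbolic.
\end{proof}

\begin{Prop}\label{inj}
Every system with $\Lambda$ hyperbolic is equivalent to a system with $\Lambda$ hyperbolic and $\psi$ injective.
\end{Prop}

\begin{proof}
Let $\iota:\Lambda\to\Lambda_\infty$ be the natural map. Consider the finitely generated subgroups $H$ of $\Lambda_\infty$ with $\iota(\Lambda)\subset H$ and $tHt^{-1}\subset H$. It suffices to find one that is hyperbolic. We write $H^0=H\cap\Pi_\infty$, and similarly for other subgroups. The index $[H:H^0]=[\Lambda_\infty:\Pi_\infty]$ is the same for all these $H$.

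If $H^0=W_1*\dots*W_a*F_r$ with the $W_i$ one-ended and $F_r$ free of rank $r$, put $\kappa(H^0)=a+r$. Choose $H$ with $\kappa(H^0)$ minimal. The finite subgroups of $H$ have bounded order, so $H$ is accessible \cite{Li}. It thus acts cocompactly on a tree with finite edge stabilizers and with finitely generated vertex stabilizers that are finite or one-ended. If $H_v$ is infinite, there is a unique vertex $hv$ with $tH_vt^{-1}\subset H_{hv}$.

By (H2), there are $\ell$ and an embedding $\beta:H^0\to\Pi$ with $\iota\beta=\tau_t^\ell$. For large $k$, the vertex $v'=h^kv$ is periodic modulo $H$. So some $g\in Ht^n$ with $n\ge\ell$ conjugates $W=H^0_{v'}$ into itself. The group $W$ is a free factor of $H^0$; let $\pi:H^0\to W$ be a retraction. The homomorphism $\beta\pi\tau_{gt^{-\ell}}\iota:\Pi\to\beta(W)$ restricts on $\beta(W)$ to $\beta\tau_g\beta^{-1}$. By Lemma~\ref{retract}, $gWg^{-1}=W$ and $W$ is hyperbolic. Consequently the ascending union
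$$\hat H_v=\bigcup_k t^{-k}H_{h^kv}t^k$$
stabilizes, and it is a one-ended hyperbolic group.

The group $\hat H_v^0$ is maximal among the finitely generated one-ended subgroups of $\Pi_\infty$. Indeed, if such a subgroup $V$ contains it, then for large $k$ the group $t^kVt^{-k}$ lies in $H$ and fixes a vertex, which must be $h^kv$.

Let $H'$ be generated by $H$ and the $\hat H_v$. Since $t\hat H_vt^{-1}=\hat H_{hv}$, it belongs to the family under consideration. In the graph of groups of $H$, replace each infinite $H_v$ by $\hat H_v$. The resulting group $\hat H$ maps onto $H'$, injectively on the vertex groups. Let $\hat H^0$ be the preimage of $H'^0$. Counting edges and vertices in the quotient graphs gives
$$
\kappa(\hat H^0)=1+[H:H^0]\Big(\sum_e\frac1{|H_e|}-\sum_{H_v\text{ finite}}\frac1{|H_v|}\Big)=\kappa(H^0),
$$
where the sums run over $H$-orbits.

Write $\hat H^0=W_1*\dots*W_a*F_r$ and $H'^0=V_1*\dots*V_b*F_s$ as above. Each $W_i$ maps into a conjugate of some $V_j$. Suppose that $q$ of the $V_j$ receive no $W_i$. Then $b\le a+q$. Killing the other $V_j$ and applying Grushko's theorem gives $r\ge 2q+s$. Hence $\kappa(H'^0)\le\kappa(H^0)-q$, and $q=0$ by minimality. So every $V_j$ contains a conjugate of some $\hat H^0_v$, and therefore equals it. It follows that $H'^0$ and $H'$ are hyperbolic.
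\end{proof}

An endomorphism has \emph{bounded periods} if some power of it fixes all its periodic elements. This property passes to extensions with torsion-free kernel. Indeed, let $\theta^m$ fix the periodic elements of the kernel and of the quotient, and let $x$ be periodic. Then $u=x^{-1}\theta^m(x)$ is fixed by $\theta^m$, so $\theta^{mk}(x)=xu^k$, which forces $u=1$.

\begin{Lemma}\label{periods}
In the group of a system with $\Lambda$ hyperbolic, every positive element acts on $G^\circ$ with bounded periods.
\end{Lemma}

\begin{proof}
We may assume that $\psi$ is injective and that the element lies in $S$. It suffices to consider its action on $\Pi_\infty$. The periodic elements there lie in $\Pi$, on which it induces an injective endomorphism $\theta$. We show that the groups $\fix\theta^{k!}$ stabilize.

They are closed under taking roots, so this is clear if they are all cyclic. Otherwise, the smallest free factor $W$ containing $\fix\theta^{k!}$ is independent of $k$ for large $k$. The group $\theta^{k!}(W)$ is freely indecomposable relative to $\fix\theta^{k!}$, so it lies in $W$. By (H3), $\theta^{k!}$ is an automorphism of $W$, and (H4) applies.
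\end{proof}

\section{Train tracks and the existence of models}\label{S3}

By a \emph{higher rank lattice} we mean a torsion-free irreducible cocompact lattice in a connected centre-free semisimple Lie group of real rank at least $2$ without compact factors.

\begin{Lemma}\label{finite}
Let $\Pi$ be hyperbolic or a higher rank lattice, and let $\psi|\Pi$ be an automorphism of finite order in $\Out(\Pi)$. Then $(\Lambda,\Pi,\psi)$ has a model with finitely many orbits.
\end{Lemma}

\begin{proof}
By \eqref{central}, $G$ has a central positive element $s$, and $G/\langle s\rangle$ is a finite extension of $\Pi$. It acts properly and cocompactly on a contractible simplicial complex: a Rips complex or, by Mostow rigidity, the triangulated symmetric space. Let $Y$ be the set of simplices. Let $w(y,g)$ be $(-1)^{\dim y}$ times the orientation character of $G_y$. Then (M1) is \eqref{trace}.
\end{proof}

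In the next three lemmas $\Lambda$ is hyperbolic with more than one end and $\psi$ is injective. The first two follow the arguments of \cite{BH} for automorphisms of free groups; see \cite{DiV} for injective endomorphisms of free groups.

Let $T$ be a minimal $\Lambda$-tree, not a point, with finite edge stabilizers and no inversions. Let $h:T\to T$ satisfy $h\gamma=\psi(\gamma)h$ and send vertices to vertices and edges to edge paths. We call $(T,h)$ a \emph{representative}. Representatives exist, because $\psi$ maps each vertex stabilizer of a Stallings--Dunwoody tree into a vertex stabilizer. The entry $M_{ij}$ of the \emph{transition matrix} counts the edges of the $i$th orbit in the image of an edge of the $j$th orbit. Its spectral radius is denoted by $\lambda$.

\begin{Lemma}\label{tt}
Suppose that no $\psi^m(\Lambda)$ fixes a vertex in any representative. Then there is a representative with $M$ irreducible and with an invariant metric in which every $h^k$ maps every edge homothetically, with ratio $\lambda^k\ge1$, onto a segment.
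\end{Lemma}

\begin{proof}
The following three operations do not increase $\lambda$. First, we can tighten the images of the edges. Second, if $M$ is reducible, we can collapse a proper $h$-invariant union of edge orbits. The case $M=0$ is excluded by hypothesis.

Third, let $M$ be irreducible with $Mw=\lambda w$ and $w>0$. Suppose that a vertex has exactly two edges $e_1,e_2$, lying in different orbits, with $w_1\le w_2$. Erase the orbit of this vertex, and compose $h$ with the equivariant map that collapses $e_2$ and stretches $e_1$ over $e_1\cup e_2$. The new matrix satisfies $M'w'\le\lambda w'$, where $w'$ is $w$ with $w_2$ deleted.

When none of these operations applies, the two edges at any vertex of valence two lie in one orbit. Grushko's theorem for the action of $\Pi$ then bounds the number of edge orbits by three times the rank of $\Pi$. Only finitely many irreducible nonnegative integer matrices have bounded size and bounded spectral radius. So the least $\lambda$ over all representatives is attained by one with $M$ irreducible and $h$ tight. Give its edges the lengths of a positive left eigenvector, and make $h$ linear on edges. If $\lambda=1$, edges map to edges and we are done.

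Let $\lambda>1$, and suppose that some $h^k$ folds an edge at an interior point $x$. Take $k$ minimal over all edges. Then $h^jx\notin\Lambda x$ for $0<j<k$. Subdivide $T$ at the preimages of the vertices under $h^m$, with $m\ge k$, and let $e,e'$ be the two new edges at $x$. Then $h^ke=h^ke'$. For large $m$, the segments $h^je$ and $h^je'$ with $0<j<k$ miss $\Lambda x$.

Fold $h^je$ onto $h^je'$ equivariantly for $0\le j<k$. We obtain a tree $T'$ to which $h$ descends, still multiplying the lengths of paths by $\lambda$. The map $h^m$ factors through a map $T'\to T$ that sends edges to edges. Hence $T'$ has finite edge stabilizers, no inversions and no global fixed point.

The image of $x$ has valence one, so the image of $e$ lies outside the minimal subtree $T''$ of $T'$. By irreducibility of $M$, every edge of $T'$ has an iterated image that crosses the orbit of this edge. Compose with the retraction onto $T''$. This gives a representative in which, for large $n$, the $n$th iterate multiplies the length of each edge by less than $\lambda^n$. That contradicts the minimality of $\lambda$.
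\end{proof}

Fix such a representative, and let $\gamma t^n\in S$ act on $T$ by $\gamma h^n$. Two directions in $T$ are \emph{confluent} if some $h^k$ identifies them. A segment is \emph{legal} if all $h^k$ are injective on it. A \emph{Nielsen segment} is a nondegenerate segment whose endpoints, and no other points, are fixed by some $g\in S$.

\begin{Lemma}\label{INP}
If $\lambda>1$, there are finitely many $\Lambda$-orbits of Nielsen segments.
\end{Lemma}

\begin{proof}
Let $\sigma$ be a Nielsen segment for $g=\gamma t^n$, with maximal legal pieces $\sigma_1,\dots,\sigma_k$. We have $k\ge2$ since $\lambda>1$. The segment $\sigma$ is obtained by tightening the concatenation of the $k$ legal segments $g\sigma_j$. Hence $\sigma_j\subset g\sigma_j$, and each $\sigma_j$ contains a fixed point. So $k=2$.

Thus $\sigma$ consists of two legal segments $\alpha,\beta$ issuing from a vertex, and $g\alpha=\eta\alpha$, $g\beta=\eta\beta$ for a segment $\eta$. In particular $|\eta|=(\lambda^n-1)|\alpha|=(\lambda^n-1)|\beta|$. The map $h:T\to h(T)$ is a finite composition of equivariant folds \cite[Section~2]{BF}. So it has bounded cancellation: the images of two segments that meet only at their common origin, once tightened, overlap in length at most a constant $c$. This gives $|\eta|\le c(1+\lambda+\dots+\lambda^{n-1})$, and $|\alpha|\le c/(\lambda-1)$.

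For a direction $d$, the elements $\gamma\in\Lambda$ with $\gamma d$ confluent to $d$ form an ascending union of finite groups. They therefore form a finite group, as $\Lambda$ is virtually torsion-free. Let $(d,d')$ and $(\gamma d,\gamma'd')$ be confluent pairs at points $(x,x')$, with $\gamma\in\Lambda_x$ and $\gamma'\in\Lambda_{x'}$. Then $\gamma^{-1}\gamma'$ lies in the finite group attached to $d'$. The directions at any point form finitely many orbits under its stabilizer. So there are finitely many confluent pairs at $(x,x')$ modulo $\Lambda_x\cap\Lambda_{x'}$, and this group is finite if $x\ne x'$.

Now move along $\alpha$ and $\beta$ at equal speed. Before the endpoints are reached, the two forward directions are confluent. Modulo $\Lambda$ there are finitely many ways to start, and there are finitely many ways to continue whenever a vertex is met. Since $|\alpha|$ is bounded, the smallest edge paths $\hat\alpha\supset\alpha$ and $\hat\beta\supset\beta$ range over finitely many orbits of pairs. They determine $\sigma$, because $|\alpha|=\lim_k\lambda^{-k}|h^k\hat\alpha\cap h^k\hat\beta|$.
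\end{proof}

\begin{Lemma}\label{step}
Suppose that every injective system $(\Lambda',\Pi',\psi')$ with $\Pi'$ a proper free factor of $\Pi$ has a model. Then $(\Lambda,\Pi,\psi)$ has a model.
\end{Lemma}

\begin{proof}
In any representative, the vertex stabilizers $\Pi_v$ are proper free factors of $\Pi$. Suppose that $\psi^m(\Lambda)$ fixes a vertex $v$. The infinite group $\psi^{m+1}(\Lambda)$ fixes $v$ and $hv$, so $hv=v$. The system is then equivalent to $(\Lambda_v,\Pi_v,\psi)$, and we are done. Otherwise take $(T,h)$ from Lemma~\ref{tt}.

Choose a vertex $v$ over each periodic cycle of vertices of $\Lambda\bs T$, and let $t_v\in S$ be an element of least degree fixing $v$. The system $(\Lambda_v,\Pi_v,\tau_{t_v})$ has group $G_v=\langle\Lambda_v,t_v\rangle$ and a model $Y_v$. The group $G_v$ is the stabilizer of $v$ in the $G$-set $\varinjlim(T,h)$. So the fixed points of $g\in S$ in $\coprod_vG/G_v$ correspond to the vertices of $T$ fixed by $g$.

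Let $\Sigma$ have vertex set $G\times_\Lambda\{\text{edges of }T\}$, with $[g,e]$ of height $\deg g$. Draw an arrow from $[gt^{-1},e']$ to $[g,e]$ whenever $e'\subset he$, and subdivide it into $\deg t$ arrows. This is a coding. Let $[x,e]$ be the vertex of height $0$ on an axis of $g\in\Lambda t^n$. Then $x^{-1}gx\in\Lambda t^n$, so $x\in\Lambda\psi^n(x)\Lambda$, and iteration gives $x\in\Lambda$. It follows that the axes of $g$ correspond to the edges $e$ with $e\subset ge$. Give such an axis the weight $-1$ if $g$ preserves the orientation of $e$, and $+1$ otherwise. Put
$$Y=Y(\Sigma)\sqcup\coprod_vG\times_{G_v}Y_v .$$
Property (M2) is clear. Property (M1) is \eqref{trace} for a tree of spaces over $T$ whose edge spaces are points.

We check (M3). Two elements of $S$ that fix the same direction, or both endpoints of the same Nielsen segment, have a common power. Indeed, their powers of equal degree differ by elements of a fixed finite group. A solitary point of $Y_v$ is determined by any positive element that fixes it. Hence only finitely many orbits of solitary points of $Y_v$ are fixed by an element of $S$ that also fixes a direction at $v$. When $\lambda>1$, Lemma~\ref{INP} gives the same for elements fixing both endpoints of a Nielsen segment that ends at $v$.

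If $\lambda=1$, then $Y(\Sigma)$ has finitely many orbits. An element of $S$ that fixes $v$ and another point of $T$ fixes a direction at $v$, and (M3) follows.

If $\lambda>1$, each edge $e\subset ge$ contains exactly one fixed point $x$ of $g$, and the pair $(x,e)$ determines the axis. If $x$ is a vertex, $g$ fixes the direction of $e$ at $x$. If $g$ has several fixed points in $T$, each is an endpoint of a Nielsen segment for $g$. So for a non-solitary axis, $x$ is a vertex or an endpoint of a Nielsen segment, which leaves finitely many orbits. A point that is solitary in $Y_v$ but not in $Y$ lies in one of the finitely many orbits found above.
\end{proof}

\begin{Thm}\label{model}
Every system with $\Lambda$ hyperbolic has a model.
\end{Thm}

\begin{proof}
By Proposition~\ref{inj} we may assume that $\psi$ is injective. Lemmas~\ref{finite} and~\ref{step} and induction on the rank of $\Pi$ prove the theorem when $\Pi$ is free. The same induction reduces the general case to the one-ended case. There $\psi|\Pi$ is an automorphism by (H3). Replacing $\Lambda$ by $\Lambda_\infty$, we may assume that $\psi$ is an automorphism.

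Suppose first that $G$ acts on a tree $T$ on which $\Pi$ is cocompact with infinite cyclic edge stabilizers. Suppose also that the systems of the vertex stabilizers have models $Y_v$. The edge stabilizers have models $Y_e$ with finitely many orbits by Lemma~\ref{finite}, and after subdivision there are no inversions. Choose the models equivariantly, and let $Y$ be the disjoint union of all $Y_v$ and $Y_e$, with the weights on the $Y_e$ negated. Then (M2) is clear, and (M1) is \eqref{trace} for the tree of spaces.

Let $y$ be solitary in $Y_v$. If a positive $g$ fixed $y$ and a point outside $Y_v$, it would fix an edge $e$ at $v$. Then $g^2$ would centralize $\Pi_e\cong\bbz$, whereas its centralizer in $\Pi_v$ is trivial. So (M3) holds. By (H5), Lemma~\ref{finite} and the free case, this proves the theorem unless $\Pi$ is a closed surface group.

In the surface case, let $\Pi^+\le\Pi$ be the orientation subgroup. Take a central positive element $z$ of the virtually cyclic group $G/\Pi^+$. We apply the Nielsen--Thurston classification \cite{FLP,FM} to the mapping class of $z$. If it has finite order, Lemma~\ref{finite} applies. If it is reducible of infinite order, $G$ acts on the tree dual to its canonical reduction system. The vertex stabilizers in $\Pi$ are free, so the preceding argument applies.

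If it is pseudo-Anosov, its centralizer is realized by homeomorphisms that preserve the two foliations. So $G$ acts on the universal cover, and positive elements act as lifts of pseudo-Anosov maps. Such a lift has at most one fixed point, whose index is $1$ minus the number of invariant unstable prongs \cite{JG}. Let $Y$ consist of
\begin{itemize}
\item the singular points, with weight $1$;
\item their unstable prongs, with weight $-1$;
\item the regular points fixed by positive elements, with weight minus the orientation character of the unstable leaf.
\end{itemize}
Then (M1) and (M3) hold.

Take a Markov partition for $z$ \cite{FLP}. The common refinement of its images under the elements of $G/\Pi^+$ of degree in $[0,\deg z)$ is a $\Lambda$-invariant Markov partition for $t$. Let $\mathcal R$ be its lift. Form a coding whose vertices of height $k\deg t$ are the rectangles of $t^k\mathcal R$, joining rectangles of consecutive levels when their interiors meet. Its axes correspond bijectively to the periodic points, apart from finitely many orbits that meet boundaries of rectangles. This gives (M2).
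\end{proof}

\section{An averaging formula along polycyclic fibres}\label{S4}

\begin{Def}
Let $G$ be graded. Let $G^\circ\supset U=U_0\supset U_1\supset\dots\supset U_k=1$ be normal subgroups of $G$ with torsion-free abelian factors $U_j/U_{j+1}$. Let $\rho$ be the representation of $G$ on $V=\bigoplus_j(U_j/U_{j+1})\otimes\bbr$. We call $U$ a \emph{fibre} if
\begin{enumerate}
\item[(F1)] for each positive $g$ there is a polycyclic $Q\le U$ with $gQg^{-1}\subset Q$ and $U=\bigcup_ng^{-n}Qg^n$;
\item[(F2)] $\rho(U)$ has finite index in $\rho(G^\circ)$;
\item[(F3)] $\rho(U_1)=1$, and $\rho(u)$ is not unipotent for $u\in U\setminus U_1$.
\end{enumerate}
Then $V$ has finite dimension, and we put $\delta(g)=\det(I-\rho(g))$.
\end{Def}

\begin{Lemma}\label{fibre}
Let $U$ be a fibre of $G$.
\begin{enumerate}
\item There are a homomorphism $\epsilon:G\to\{\pm1\}$ and an integer $a$ such that $\sgn\delta(g)=(-1)^a\epsilon(g)$ for all positive $g$ with $\delta(g)\ne0$.
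\item Let $H\le G$ contain a positive element. There are a normal subgroup $U'$ of $H$, of finite index in $H\cap U$, and a linear combination $\omega$ of characters of finite-dimensional complex representations of $H$, with the following properties for positive $g\in H$. If $\delta(g)=0$, then $\omega(g)=0$. If $\delta(g)\ne0$, then $\delta$ is constant on $U'g$, and $U'$ acts freely on $U'g$ by conjugation with $\omega(g)$ orbits.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (F3), the finitely many eigenvalue characters of the abelian group $B=U/U_1\cong\rho(U)$ separate its elements. They are permuted by $G$, so $G$ acts on $B$ through a finite group. By (F1), $B$ is finitely generated. By (F2) and \eqref{central}, the image $G^\flat$ of $(\rho,\deg)$ has a central positive element $z$, and $B\times\langle z\rangle$ is normal of finite index $m$ in $G^\flat$. We choose $z$ so that none of its eigenvalues is a nontrivial root of unity.

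Let $g$ be positive and without eigenvalue $1$ on $B$. In $G^\flat$ we have $g^m=bz^k$ with $k>0$. Here $b\in B$ commutes with $g$, so $g^m=z^k$. Hence the sum $V^u$ of the generalized eigenspaces of modulus $>1$ is the same for $g$ as for $z$, and it is $G$-invariant. For every $g$-invariant subspace $V'$, if $\delta(g)\ne0$, we get
\begin{equation}\label{sign}
\sgn\det(I-\rho(g)|V')=(-1)^{\dim V'\cap V^u}\sgn\det(\rho(g)|V'\cap V^u).
\end{equation}
Taking $V'=V$ proves (1).

For (2), let $B'$ be the image of $H\cap U$ in $B$. Let $q$ be a common multiple of the finitely many nonzero values of $\det(I-g)$ on $B$, for $g\in G$, and on $B'$, for $g\in H$. Let $U'$ be the preimage of $B'^q$ in $H\cap U$, and let $V'\subset V$ be spanned by the factors of the series $U'\cap U_j$. If $\delta(g)\ne0$ and $u\in U'$, then $\rho(ug)$ and $\rho(g)$ are conjugate under $B'$. They therefore have the same eigenvalues on each summand of $V$ and of $V'$.

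By (F1), each factor of the series $U'\cap U_j$ is the direct limit of a lattice under $g$. So $1-g$ is injective on it, with cokernel of order $|\det(I-g)|$. Going down the series, we find that $U'$ acts freely on $U'g$ with $|\det(I-\rho(g)|V')|$ orbits. By \eqref{sign} and expansion in exterior powers, this number is given by a linear combination of characters of $H$.

It remains to multiply by the indicator function of $\delta\ne0$. Let $g$ be positive and without eigenvalue $1$ on $B$. Since $g^m=z^k$, the eigenvalue $1$ of $g$ can occur only on the subspace where $z$ is unipotent. Thus the indicator is unchanged when $g$ is multiplied by $z$. It is also unchanged under multiplication by $B^q$. On positive elements it is therefore a class function on the finite group $G^\flat/(B^q\times\langle z\rangle)$, and so a linear combination of characters.
\end{proof}

\begin{Prop}[Averaging formula]\label{count}
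Let $U$ be a fibre of $G$, let $\Sigma$ be a coding for $G/U$, and let $\chi$ be a class function on a finite quotient of $G/U$. Consider the pairs $(y,g)$ with $y\in Y(\Sigma)$, $gy=y$, $\deg g=n\ge1$ and $\delta(g)\ne0$. The sum of $\chi(g)$ over their $G^\circ$-orbits is an exponential sum in $n$.
\end{Prop}

\begin{proof}
If $\delta(g)\neq0$, the centralizer of $g$ in $U$ is trivial. So each pair has a finite stabilizer in $G^\circ$. In a finite group, the reciprocals of the orders of the centralizers sum to $1$ over the conjugacy classes. Our sum therefore equals
$$\sum\frac{\chi(g)}{|\Stab(y,g,c)|},$$
taken over the $G^\circ$-orbits of triples with $c\in\Stab(y,g)$.

A stabilizer in $G$ of a vertex or an arrow is a finite extension of $U$. It has finitely many conjugacy classes of torsion elements. This follows by going down the series $U_j$, because $H^1$ of a finite cyclic group with coefficients in a torsion-free abelian group of finite rank is finite. Hence only finitely many classes of $c$ occur, and the centralizer $H$ of $c$ in $G$ acts on $\Sigma^c$ with finitely many orbits.

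Fix $c$, and take $U'$ and $\omega$ from Lemma~\ref{fibre} for $H$. Then $\Sigma^c$ is a coding for $\bar H=H/U'$. The contribution of $c$ is
\begin{equation}\label{weighted}
\sum\frac{\chi(g)\,\omega(g)}{|\Stab(y,\bar g)|},
\end{equation}
taken over the $\bar H^\circ$-orbits of all pairs with $\bar g\in\bar H$ of degree $n$ and $y$ an axis of $\bar g$ in $\Sigma^c$. The numerator does not depend on the lift $g$ of $\bar g$.

Write $\chi\omega=\sum_\pi a_\pi\tr\pi$. Choose representatives $v_1,\dots,v_k$ of the vertex orbits, and a lift $\tilde u\in H$ of every $u\in\bar H$. Let $M_\pi$ be the block matrix with entries
$$(M_\pi)_{ij}=\frac1{|\bar H_{v_j}|}\sum_{u\in\bar H}\#\{\text{arrows of $\Sigma^c$ from }v_i\text{ to }uv_j\}\,\pi(\tilde u).$$
These sums are finite. Expanding $\sum_\pi a_\pi\tr M_\pi^n$ gives the sum of $\chi(g)\omega(g)/|\bar H_{v_i}|$ over all $i$, all $\bar g$, and all directed paths of length $n$ from $v_i$ to $\bar gv_i$. Such a path is the same thing as an axis of $\bar g$ through $v_i$. If $\deg(H)=d\bbz$, each of the $d$ residues of the height of $v_i$ contributes \eqref{weighted}. So \eqref{weighted} equals $d^{-1}\sum_\pi a_\pi\tr M_\pi^n$, which is an exponential sum.
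\end{proof}

\section{Groups of split type and their endomorphisms}\label{S5}

\begin{Def}\label{split}
A torsion-free group is \emph{of split type} if it has a subgroup of finite index $\Gamma_1=PL_1\cdots L_r$, with $r\ge0$, such that
\begin{enumerate}
\item the subgroups $P,L_1,\dots,L_r$ commute with each other, and $P$ is virtually polycyclic;
\item $\Gamma_1/P$ is the direct product of the images $\Delta_i$ of the $L_i$;
\item each $\Delta_i$ is a torsion-free nonelementary hyperbolic group or a higher rank lattice.
\end{enumerate}
\end{Def}

This class contains all torsion-free virtually polycyclic groups and all torsion-free hyperbolic groups. It is closed under direct products and under passage to torsion-free overgroups of finite index.

\begin{Prop}\label{Lie}
Let $\mathbf G$ be a Lie group with finitely many components. Suppose that its Lie algebra is a direct sum of ideals $\mathfrak a\oplus\mathfrak s$, where $\mathfrak a$ is amenable (solvable-by-compact) and $\mathfrak s$ is semisimple. Then every torsion-free cocompact lattice $\Gamma$ of $\mathbf G$ is of split type.
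\end{Prop}

\begin{proof}
We may assume that $\mathbf G$ is connected and that $\mathfrak s$ has no compact ideals. Let $\mathbf S$ be the analytic subgroup of $\mathfrak s$. Let $\mathbf A$ be the kernel of the adjoint action on $\mathfrak s$; this is the amenable radical. Then $\mathbf G=\mathbf A\mathbf S$, and the two factors commute.

By the theorem of Auslander and Wang (see \cite[Chapter~VIII]{Ra} and \cite[Section~9]{BG}), $P=\Gamma\cap\mathbf A$ is a cocompact lattice in $\mathbf A$, and $\Gamma/P$ is a cocompact lattice in $\mathbf G/\mathbf A$. The group $\mathbf A$ is the product of a connected amenable Lie group and a finitely generated central subgroup, so its discrete subgroup $P$ is virtually polycyclic. The group $\Gamma/P$ is virtually a product of torsion-free irreducible cocompact lattices $\Delta_i$. Those of rank one are hyperbolic.

The normalizer of $P$ in $\mathbf A$ is compact modulo $P$, so it has finite image in $\Out(P)$. Hence so does $\Gamma$. After shrinking $\Delta_i$, the centralizer $L_i$ of $P$ in the preimage of $\Delta_i$ maps onto $\Delta_i$.

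For $i\ne j$, the commutator is a bimultiplicative map from $L_i\times L_j$ to the centre of $P$. The $\mathbf S$-components of the two arguments commute, so its values are commutators in the centralizer of $P$ in $\mathbf A$. That centralizer is compact modulo the centre of $P$, since $P$ is a finitely generated cocompact lattice. So the map takes finitely many values. It is trivial because $P$ is torsion-free.
\end{proof}

\begin{Rmk}
The proposition covers all closed locally symmetric spaces of nonpositive curvature. Among the aspherical geometries of dimension at most $4$, only $\mathbb F^4$ violates the condition on the Lie algebra, and it has no compact quotients \cite[Chapter~7]{Hi}. So all the spaces listed in the Introduction have fundamental groups of split type.
\end{Rmk}

\begin{Prop}\label{structure}
Let $\phi$ be an endomorphism of a group $\Gamma$ of split type and of type F. The group $G$ of $(\Gamma,\Gamma,\phi)$ is also the group of a system $(\Lambda,\Pi,\psi)$, with the same $t$, in which $\Pi=K\prod_{i\in I}E_i$ for a finite $G$-set $I$, and the following hold.
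\begin{enumerate}
\item $K$ is virtually polycyclic and normal in $\Lambda$, and $\psi$ maps $K$ injectively into itself. It has a fully invariant subgroup $Q$ of finite index such that $U=Q_\infty$ is a fibre of $G$.
\item The $E_i$ commute with each other and with $Q$. They all meet $K$ in the centralizer $\Omega$ of $Q$ in $K$, which is abelian and central in each $E_i$. Moreover $\Pi/K=\prod_i\Pi_i$, where $\Pi_i=E_i/\Omega$ is hyperbolic or a higher rank lattice.
\item $\gamma E_i\gamma^{-1}=E_{\gamma i}$ for $\gamma\in\Lambda$, and $\psi(E_i)\subset E_{ti}$. In the higher rank case, $\Pi_i\to\Pi_{ti}$ is injective with image of finite index.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose a fully invariant subgroup $\Gamma_2\subset\Gamma_1$ of finite index in $\Gamma$. Replacing $\Gamma$ by $\phi^n(\Gamma)\Gamma_2$ does not change $G$. So we may assume that $\phi$ is bijective on $\Gamma/\Gamma_2$. Let $p_i:\Gamma_2\to\Delta_i$ be the projections, and put $P'=P\cap\Gamma_2$, $L_i'=L_i\cap\Gamma_2$ and $B_i=PL_i\cap\Gamma_2$.

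A nontrivial normal subgroup of a finite index subgroup of $\Delta_i$ is not virtually solvable and has trivial centralizer. Hence $P'$ is the largest normal virtually solvable subgroup of $\Gamma_2$, and the $B_i/P'$ are the minimal nontrivial centralizers of normal subgroups of $\Gamma_2/P'$. So $\Gamma$ permutes the $B_i$, and it permutes the $\ker p_i$ in the same way.

Draw an arrow $j\to i$ if $p_i\phi(B_j)$ is not virtually solvable, or equivalently if $D=p_i\phi(L_j')$ is not. Let $I$ be the set of indices that lie on cycles. An arrow $j\to i$ gives an arrow $\gamma j\to\phi(\gamma)i$, and $\phi$ has finite order on $\Gamma/\Gamma_2$. So $I$ is $\Gamma$-invariant.

We claim that for an arrow $j\to i$ on a cycle, $D$ has trivial centralizer in $\Delta_i$. This is clear if $\Delta_i$ is hyperbolic. Suppose that $\Delta_j$ has higher rank. By Margulis' normal subgroup theorem \cite{Ma}, the kernel of $L_j'\to D$ lies in $P$. So $D$ is a central extension of a finite index subgroup of $\Delta_j$ by a finitely generated free abelian group. Then $\Delta_i$ is not hyperbolic: otherwise $D$ would have trivial centre, and so would contain $\bbz^2$ as $\Delta_j$ does. Also $D$ is a Poincar\'e duality group with $\cd\Delta_j\le\cd D\le\cd\Delta_i$.

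Thus a cycle through a higher rank index consists of such indices, and equality holds all along it. So the central kernel is trivial and $D$ has finite index in $\Delta_i$ \cite{St}. This proves the claim.

By the claim, $p_i\phi$ kills $P'$ and all $L_k'$ with $k\ne j$. Since $\Delta_i$ is torsion-free, $p_i\phi$ factors through $p_j$. In particular, exactly one arrow enters each $i\in I$. These arrows define a permutation $t$ of $I$, and hence an action of $G$ on $I$. The subgroup $K=\{\gamma\in\Gamma_2: p_i(\gamma)=1\text{ for }i\in I\}$ is normal in $\Gamma$ and $\phi$-invariant.

Next we show that $p_i\phi^n(K)$ is virtually solvable for all $i$ and all large $n$. This is trivial for $i\in I$. Outside $I$ there are no cycles, so by induction we may assume it for all $j$ with $j\to i$. Then $\phi^n(K)$ lies virtually in the product of $P'$, of virtually solvable subgroups of these $L_j'$, and of the remaining $L_k'$. These groups commute, and each has virtually solvable image under $p_i\phi$. This completes the induction.

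Virtually solvable subgroups of the $\Delta_i$ are finitely generated and virtually abelian. So $\phi^n(K)$ is virtually polycyclic for large $n$. It is torsion-free and its Hirsch length stabilizes, so $\phi$ is injective on some $\phi^\ell(K)$. Put $\Lambda=\Gamma/(K\cap\ker\phi^\ell)$, and let $\psi$ be the induced map. This does not change $G$. We keep the same names for the images of subgroups in $\Lambda$.

The group $K$ is now torsion-free and virtually polycyclic, so it embeds in some $\mathrm{GL}_n(\bbz)$. Choose a fully invariant subgroup $Q$ of finite index that has free abelian image in $K/\Fitt K$ and lies in the congruence subgroup of level $3$. Roots in $Q$ are unique, by the $3$-adic logarithm.

The group $\psi(\Fitt Q)$ is nilpotent and normal in a subgroup of finite index. So it lies virtually in $\Fitt Q$, and hence entirely in $\Fitt Q$. Take the series consisting of $Q$ and the isolated lower central series of $\Fitt Q$. Its direct limit satisfies (F1). It satisfies (F3), because an element of $Q$ acting unipotently generates, together with $\Fitt Q$, a normal nilpotent subgroup.

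For $i\in I$, let $E_i$ consist of the elements of $\Gamma_2$ that centralize $Q$ and are killed by all $p_j$ with $j\in I\setminus\{i\}$. It contains $\Omega L_i'$ with finite index. Hence $Q\prod E_i$ has finite index in $\Lambda$, which gives (F2). By uniqueness of roots, an element centralizing $\psi(Q)$ centralizes $Q$. Together with the claim, this gives (3).

The group $\Omega$ is torsion-free and centre-by-finite, hence abelian. Each $E_i$ centralizes its finite index subgroup $\Omega\cap Q$, and so centralizes $\Omega$. For $i\neq j$, the commutator $E_i\times E_j\to\Omega$ is bimultiplicative and vanishes on $\Omega L_i'\times\Omega L_j'$. So it is trivial, and (2) follows.
\end{proof}

From now on $K$, $\Omega$ and $E_i$ denote the corresponding direct limits in $G$. For $i\in I$, the group
$$G_i=\Stab_G(i)\Big/K\prod_{j\ne i}E_j$$
is the group of a system whose subgroup of type F is $\Pi_i$. Its stable letter is an element of $S$ of least degree fixing $i$. We write $\ind_i$ for its index function.

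This system has a model. In the hyperbolic case this is Theorem~\ref{model}. In the higher rank case, Mostow rigidity shows that the endomorphism of $\Pi_i$ is an automorphism of finite outer order, so Lemma~\ref{finite} applies.

Positive elements of $G_i$ act on $G_i^\circ$ with bounded periods, by Lemma~\ref{periods} in the hyperbolic case. In the higher rank case a power of the element is inner on $\Pi_i$. The centralizers of its powers then stabilize, because the lattice is linear and its elements are semisimple. Positive elements of $G$ act on $K$ with bounded periods, by the maximal condition for subgroups of polycyclic groups. By the remark preceding Lemma~\ref{periods},
\begin{equation}\label{bp}
\text{every positive element of $G$ acts on $G^\circ$ with bounded periods.}
\end{equation}

Apply (I3) down the series of $Q$, noting that the fixed subgroups are trivial as long as the determinants are nonzero. Then apply (I2). This shows that the index of a positive $g$ on the virtually polycyclic normal subgroup is $\sgn\delta(g)$. By (I3) and (I4),
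\begin{equation}\label{index}
\ind g=\sgn\delta(g)\,\big[C(\bar g):\overline{C(g)}\big]\prod_i\ind_i(g^{r_i}).
\end{equation}
Here bars denote passage to $G/K$, the index $i$ runs over representatives of the cycles of $g$ on $I$, and $r_i$ is the length of the cycle of $i$.

\section{The Nielsen numbers of high iterates}\label{S6}

\begin{Thm}\label{high}
In the system of Proposition~\ref{structure}, the function $\ind$ is bounded. The number of essential classes of degree $n$ agrees with an exponential sum for all large $n$.
\end{Thm}

\begin{proof}
Each degree contains finitely many essential classes, so we consider only elements of large degree. Choose a model $Y_i$ for one $i$ in each $G$-orbit, and transport it to the other indices. Then $G$ acts on $\coprod_iY_i$.

\emph{Step 1: blocks.} Let $Z\subset Y_i$ be a non-solitary block, and let $g\in G_i$ be a positive element fixing one of its points. If $u$ stabilizes $Z$, then $g$ and $ugu^{-1}$ have a common power, so $u$ commutes with a power of $g$. The stabilizer of $Z$ is generated by its degree zero part and one more element. Since periods are bounded, a power of $g$ is central in this stabilizer.

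By (M3), the stabilizer has finitely many orbits on $Z$. So a further power $s_Z$ fixes $Z$ pointwise and satisfies $\epsilon_y(s_Z)=1$ for all $y\in Z$. We choose the $s_Z$ equivariantly under $G$.

\emph{Step 2: types.} Let $g$ be essential. By \eqref{index} and (M1), $g^{r_i}$ has a fixed point in $Y_i$ for every $i$, and all its fixed points lie in one block $Z_i$. Let $J$ be the set of $i$ for which $Z_i$ is not solitary. Call $(J,(Z_i)_{i\in J})$ the \emph{type} of $g$. It is preserved by $g$. By (M3), each $\Pi_{i,\infty}$ has finitely many orbits of non-solitary points. So there are finitely many $G^\circ$-orbits of types.

Fix a type, with stabilizer $H\le G$. Let $H'$ be the normal subgroup of $H$ formed by the elements that fix $I$ pointwise and map into $\langle s_{Z_i}\rangle\le G_i$ for every $i\in J$. Let $A=\prod_{i\in J}A_i$, where $A_i$ is the stabilizer of $Z_i$ in $\Pi_{i,\infty}$. Then $A$ embeds in $H/H'$ with finite index, and $H/H'$ acts on $\prod_{i\in J}Z_i$ with finite stabilizers and finitely many orbits.

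The image $x\in H/H'$ of an essential element of this type has a fixed point in $\prod_{i\in J}Z_i$. So $x$ has finite order, and there are finitely many possibilities for it up to conjugation by $H^\circ$. Fix one, the image of an essential element $g_0$. Let $H_x\le H$ be the preimage of the centralizer of $x$.

For $g\in g_0H'$ and $i\in J$, consider the fixed set, the weights and the centralizer that enter (M1) for $g^{r_i}$. By the choice of $s_{Z_i}$, they are the same as for $g_0^{r_i}$. Hence $\ind_i(g^{r_i})=\ind_i(g_0^{r_i})\ne0$. Let $Y_i^s$ be the set of solitary points of $Y_i$. We are left with counting the $H_x^\circ$-orbits of pairs
\begin{equation}\label{pairs}
(y,g),\qquad y\in\prod_{i\notin J}Y_i^s,\quad g\in g_0H',\quad gy=y,\quad\deg g=n,\quad\delta(g)\ne0 .
\end{equation}
Here $y$ is determined by $g$, and $\ind_i(g^{r_i})=\pm1$ for $i\notin J$.

\emph{Step 3: centralizers.} Let $\Psi\le H$ be the preimage of $\langle x\rangle$. Put $E=\Omega\prod_{i\in J}E_i$ and $E'=U\prod_{i\notin J}E_i$. These two groups commute. The group $E'$ has finite index in $\Psi^\circ$, so $g_0$ generates a subgroup of finite index in $\Psi/E'$.

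The group $\Omega$ is torsion-free abelian of finite rank, and $1-g_0$ is injective on it because $\delta(g_0)\neq0$. So $H^1(\langle g_0\rangle;\Omega)$ is finite. By transfer, $H^1(\Psi/E';\Omega)$ has finite exponent. It is a subquotient of a finite power of $\Omega$, and so it is finite.

Let $A_x$ be the centralizer of $x$ in $A$. The group $\Psi$ acts trivially on $A_x$. Lifting $a\in A_x$ to $\tilde a\in E$ gives a cocycle $u\mapsto u\tilde au^{-1}\tilde a^{-1}$, and this defines a homomorphism $A_x\to H^1(\Psi/E';\Omega)$. Its kernel is the image of the centralizer $C$ of $\Psi$ in $E$. Thus $C$ maps onto a subgroup of finite index in $A_x$. Moreover, $C$ is normal in $H_x$, and $C\cap H'=C\cap\Omega=1$.

For $g$ as in \eqref{pairs}, each coordinate of an element of $C(\bar g)$ preserves the corresponding block. The coordinates outside $J$ are therefore trivial, and $C(\bar g)\subset A_x$. Also $C\subset C(g)$. So all factors in \eqref{index} are bounded, which proves the first assertion.

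\emph{Step 4: the count.} Put $\hat G=H_x/C$. The group $U$ is a fibre of $\hat G$. The coset $g_0H'$ maps bijectively and equivariantly onto the preimage in $\hat G$ of a central element of the finite group $H_x/H'C$. Let $\chi$ be the indicator function of that element.

Suppose that we are given an equivariant family of codings for the $G_i$, $i\notin J$. Form their product, whose vertices and arrows are the tuples of equal height. It is a coding for $\hat G/U$, because $E'$ has finite index in $\hat G^\circ$. An axis of $g$ in the product is a tuple of axes fixed by $g$. So Proposition~\ref{count} applies to products of sets of axes.

By (M2) and (M3), there are equivariant families of codings with $Y(\Sigma_i)=Y_i^s\sqcup Y(\Sigma_i')$. For $F\subset I\setminus J$ put
$$W_F=\prod_{i\in F}Y_i^s\times\prod_{i\notin J\cup F}Y(\Sigma_i').$$
We claim that the $\chi$-weighted count of pairs with $y\in W_F$ is an exponential sum, for every subgroup of finite index in $\hat G$ that contains $U$ and preserves $F$. Indeed, $\coprod_{F'\subset F}W_{F'}$ is a product of sets of axes. Its count is the sum of the counts for the $W_{F'}$, each taken for the stabilizer of $F'$, as $F'$ runs over orbit representatives under the degree zero subgroup. The claim follows by induction on $|F|$. For $F=I\setminus J$ it gives the number of orbits of pairs \eqref{pairs}. Summing over the finitely many types and elements $x$ finishes the proof.
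\end{proof}

\section{Congruences, rationality and the functional equation}\label{S7}

We begin with an example that shows what cannot be expected.

\begin{Example}\label{root}
Let the fundamental group of a closed orientable hyperbolic surface act on the $2$-torus through a surjection onto $\{\pm I\}$. The associated torus bundle is an orientable $4$-manifold with geometry $\mathbb E^2\times\mathbb H^2$. Let $f$ be multiplication by $2$ in the fibres, a map of degree $4$. By (I3), the essential classes of $f^n$ correspond to the orbits of $\pm I$ on $(\bbz/(2^n-1))^2$. Hence
$$N(f^n)=\frac{(2^n-1)^2+1}{2},\qquad N_f(z)=\frac{1-2z}{(1-z)\sqrt{1-4z}}.$$
This function is not rational, and $N_f(1/(4z))$ is not a constant multiple of $N_f(z)^{\pm1}$.
\end{Example}

In the next two statements $X$ is aspherical, $\Gamma=\pi_1(X)$ is of split type, and $f$ induces $\phi$. Indices now refer to the system $(\Gamma,\Gamma,\phi)$. They are bounded, by Theorem~\ref{high} and the remarks on equivalence in Section~\ref{S1}.

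\begin{Lemma}\label{cong}
For each $n\ge1$ we have $N(f^{np})\equiv N(f^n)\pmod p$ for all but finitely many primes $p$.
\end{Lemma}

\begin{proof}
Conjugation by $t^n$ defines an index-preserving action of $\bbz/p$ on the classes of degree $np$. So $N(f^{np})$ is congruent to the number of invariant essential classes.

Write the entries of the chain map of a lift of $f^n$ as sums of terms $\pm g$ with $\deg g=n$, and expand the trace of its $p$th power. Rotating a word $g_1\cdots g_p$ conjugates it by an element of degree $n$. For an invariant class $[u]$ and odd $p$, the nonconstant words therefore contribute multiples of $p$. This gives
$$\ind u\equiv\sum_{[g]:\,[g^p]=[u]}\ind g\pmod p.$$

Let $g$ represent one of the finitely many essential classes of degree $n$. By \eqref{bp}, $g$ and $g^p$ have the same centralizer in $G^\circ$ for almost all $p$. If $(cg)^p=g^p$ with $c\in G^\circ$, then $c$ commutes with $g^p$, and hence with $g$. So $c^p=1$, and $c=1$ since $G^\circ$ is torsion-free. Thus the sum above has at most one nonzero term. When $p$ also exceeds the bound on the indices, $[g]\mapsto[g^p]$ is a bijection from the essential classes of degree $n$ onto the invariant essential classes of degree $np$.
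\end{proof}

\begin{Thm}\label{main}
Let $f$ be any continuous map on a compact connected aspherical polyhedron whose fundamental group is of split type. Then the indices of the fixed point classes of the iterates of $f$ are bounded. There are algebraic integers $\lambda_j$ and rational numbers $c_j$ such that
$$N(f^n)=\sum_{j=1}^kc_j\lambda_j^n\quad(n\ge1),\qquad N_f(z)=\prod_{j=1}^k(1-\lambda_jz)^{-c_j}.$$
In particular, a positive integer power of $N_f(z)$ is a rational function.
\end{Thm}

\begin{proof}
By Theorem~\ref{high}, for large $n$ the number $N(f^n)$ equals $u(n)=\sum c_j\lambda_j^n$, with distinct nonzero $\lambda_j$ and nonzero $c_j$. These values are integers. By Fatou's lemma on rational power series, the $\lambda_j$ are algebraic integers. They and the $c_j$ lie in a finite Galois extension of $\bbq$. We now argue as in \cite{Mi}.

Let $\sigma$ be in the Galois group and let $n$ be large. By Chebotarev's theorem, infinitely many primes $\mathfrak p\mid p$ have Frobenius element $\sigma$. For almost all of them Lemma~\ref{cong} gives
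$$u(n)\equiv u(np)\equiv\sum c_j\sigma(\lambda_j)^n\pmod{\mathfrak p}.$$
So $\sum c_j\sigma(\lambda_j)^n=u(n)=\sum\sigma(c_j)\sigma(\lambda_j)^n$ for all large $n$. Hence $\sigma(c_j)=c_j$, and the $c_j$ are rational.

Finally, let $n\ge1$ be arbitrary. For all large completely split primes,
$$N(f^n)\equiv N(f^{np})=u(np)\equiv u(n)\pmod{\mathfrak p}.$$
So $N(f^n)=u(n)$.
\end{proof}

In the solvable case the proof gives more. The rationality below is Tertooy's theorem \cite{T}. The formula and the functional equation extend those of \cite{DD,FL}.

\begin{Cor}
Let $f$ be a map on a closed infra-solvmanifold $M$ of dimension $m>0$. Then $N_f(z)$ or its inverse is a Lefschetz zeta function of $f$ twisted by a character with values $\pm1$. In particular it is rational. If $M$ is orientable and $f$ has degree $d\ne0$, then for some constant $c\neq0$
$$N_f\left(\frac1{dz}\right)=c\,N_f(z)^{(-1)^m}.$$
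\end{Cor}

\begin{proof}
Here $I=\emptyset$. If $\delta(g)\neq0$, the centralizer of $g$ in $G^\circ$ is finite, hence trivial. So \eqref{index} and (I2) give $\ind g=\sgn\delta(g)$ in large degrees. By Lemma~\ref{fibre}(1) and the trace formula,
$$(-1)^aN(f^n)=\sum_{[g]:\,\deg g=n}\epsilon(g)\ind g=\sum_k(-1)^k\tr F_k^n,$$
where $F_k=\epsilon(t)f^*$ acts on $H^k(M;\bbq_\epsilon)$. The outer terms are exponential sums, so they agree for all $n\ge1$.

If $M$ is orientable, the cup product pairs $H^k(M;\bbq_\epsilon)$ perfectly with $H^{m-k}(M;\bbq_\epsilon)$, and $(F_k,F_{m-k})$ multiplies the pairing by $d$. So the eigenvalues correspond under $\lambda\mapsto d/\lambda$. As $M$ has Euler characteristic zero, the functional equation follows.
\end{proof}

\section{Natural boundaries in every dimension at least five}\label{S8}

We now show that the condition on the Lie algebra in Proposition~\ref{Lie} cannot be removed from the main theorem.

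\begin{Thm}\label{boundary}
In every dimension at least $5$ there is a closed aspherical locally homogeneous Riemannian manifold with a self-covering $f$ such that the circle of convergence of $N_f(z)$ is a natural boundary. In particular, $N_f(z)$ is not algebraic.
\end{Thm}

\begin{proof}
Let $\mathcal O$ be a maximal order in an indefinite quaternion division algebra over $\bbq$. Let $\Delta$ be the group of its elements of norm $1$ that are congruent to $1$ modulo $3$. This is a torsion-free cocompact lattice in $\mathrm{SL}_2(\bbr)$. It acts by conjugation on the lattice $\mathcal O_0\subset\mathfrak{sl}_2(\bbr)$ of elements of trace zero. The group $\mathfrak{sl}_2(\bbr)\rtimes\mathrm{SL}_2(\bbr)$ acts transitively on $\mathfrak{sl}_2(\bbr)\times\mathbb H^2$ with compact stabilizers. So
$$M=(\mathcal O_0\rtimes\Delta)\bs(\mathfrak{sl}_2(\bbr)\times\mathbb H^2)$$
is a closed aspherical locally homogeneous $5$-manifold. Let $k$ be $6$ times the discriminant of the algebra, and let $f$ be induced by $(v,x)\mapsto(kv,x)$.

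Put $m=k^n-1$. The nonempty fixed point classes of $f^n$ correspond to the orbits of $\Delta$ on $\mathcal O_0/m\mathcal O_0$. They are all essential by (I3), because $\Delta\bs\mathbb H^2$ has nonzero Euler characteristic. By strong approximation, $N(f^n)$ is the number $a(m)$ of adjoint orbits of $\mathrm{SL}_2(\bbz/m)$ on $\mathfrak{sl}_2(\bbz/m)$. The function $a$ is multiplicative.

Let $p$ be an odd prime, and let $v\in\mathfrak{sl}_2(\bbz/p^j)$ be nonzero modulo $p$. Then $v$ is conjugate to a companion matrix, so its $\mathrm{GL}_2$-orbit is determined by $\det v$. The determinants of the elements of its centralizer are the units of the form $x^2+y^2\det v$. These are all the units if $p\nmid\det v$, and the squares otherwise. So such elements form $(p^j-p^{j-1})+2p^{j-1}$ orbits under $\mathrm{SL}_2$. Hence $a(p^j)=a(p^{j-1})+p^j+p^{j-1}$, that is, $a(p^j)=p^j(1+2/p+\dots+2/p^j)$. Writing $\nu(d)$ for the number of prime divisors of $d$, we obtain
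$$N(f^n)=(k^n-1)\,b(n),\qquad b(n)=\sum_{d\mid k^n-1}\frac{2^{\nu(d)}}{d}.$$

Let $c(e)$ be the sum of $2^{\nu(d)}/d$ over the $d$ modulo which $k$ has multiplicative order $e$. It is positive, since $d=k^e-1$ occurs, and $b(n)=\sum_{e\mid n}c(e)$. With $D=\prod_{e\le x}(k^e-1)\le k^{x^2}$ we have
$$\sum_{e\le x}c(e)\le\prod_{p\mid D}\Big(1-\frac1p\Big)^{-2}=O\big((\log\log D)^2\big)=O(\log^2x).$$
Hence $\sum c(e)/e<\infty$, and the series
$$B(z)=\sum_nb(n)z^n=\sum_ec(e)\frac{z^e}{1-z^e}$$
converges for $|z|<1$. Let $\zeta$ be a root of unity of order $q$. For $0<s<1$ we have $(1-s)s^e/(1-s^e)\le1/e$. So dominated convergence gives
$$\lim_{s\to1^-}(1-s)B(s\zeta)=\sum_{q\mid e}\frac{c(e)}e>0.$$
Thus every root of unity is a singularity of $B$.

For $j\ge0$, let $f_j$ be the product of $f$ with multiplication by $k$ on the $j$-torus. Then $N(f_j^n)=(k^n-1)^{j+1}b(n)$. So $zN_{f_j}'(z)/N_{f_j}(z)$ differs from $B(k^{j+1}z)$ by a function holomorphic for $|z|<k^{-j}$. The circle $|z|=k^{-j-1}$ is therefore a natural boundary for $N_{f_j}(z)$.
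\end{proof}

\end{document}
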